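\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\St}{\mathbb S}
\newcommand{\G}{\mathscr G}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\bX}{\overline X}

\title{Two-time-scale SPDEs driven by stable noises:\\
Sharp rates in the averaging principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines the strong order of averaging for stochastic partial
differential equations (SPDEs) with cylindrical $\alpha$-stable noise that are
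coupled either to a fast Markov chain or to a fast SPDE with $\beta$-stable
noise. The coefficients are only Lipschitz, all indices $\alpha,\beta\in(0,2]$
are allowed, and the error is measured in the supremum norm in time. Under the
hypotheses of Bao, Yin and Yuan, where $\theta$ is the regularity index of the
slow noise, the order is $\min\{1/2,\theta+1-1/\alpha\}$ for fast switching and
$\min\{1/2,\theta\}$ for a fast SPDE. Lower bounds show that both orders are
optimal. If the slow drift grows like a power $\gamma$ of the fast variable,
the order $1/2$ changes to $1-\gamma/\beta$ at the threshold $\gamma=\beta/2$.
In the Wiener case, order $1/2$ holds for coupled heat equations even with
space-time white noise.
\end{abstract}

\noindent\emph{Keywords:} $\alpha$-stable process; averaging principle; Markov
switching; optimal rate; strong convergence.

\section{Introduction}

An averaging principle replaces a system with two time scales, of ratio $\ve$,
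by an equation for its slow component alone. The stochastic theory goes back to
Khasminskii \cite{K68}; see Yin and Zhang \cite{YZ} for Markov chains, and
Cerrai and Freidlin \cite{CF} and Cerrai \cite{C09} for SPDEs with Wiener
noise. For a fast equation that does not involve the slow variable, Br\'ehier
\cite{B20} obtained the strong order $1/2$ in a regular case and smaller orders
in a less regular one. R\"ockner, Xie and Yang \cite{RXY} obtained order $1/2$
for coupled systems, assuming two derivatives in the slow variable and a slow
noise whose covariance $Q$ satisfies $\operatorname{Tr}(-AQ)<\infty$.

SPDEs with stable noises of index greater than $1$ were treated by Bao, Yin and
Yuan \cite{BYY}. If $\lambda_k$ are the eigenvalues of the slow operator $-A$
and $a_k$ the amplitudes of the slow noise, their regularity condition reads
\begin{equation}\label{theta}
\sum_k a_k^\alpha\lambda_k^{\alpha\theta-1}<\infty
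\end{equation}
for some $\theta\in(0,1/\alpha)$. For fast switching within one class, they
proved every $L^p$ order below $\theta(\alpha-p)/(\alpha-p+p\theta\alpha)$.
They proved convergence, with no stated rate, for switching with several
classes, and for a fast SPDE when the slow drift is bounded. Sun, Xie and Xie
\cite{SXX} then found the order $1-1/\alpha$ in finite dimensions and showed by
an example that it is optimal. Sun and Xie \cite{SX} extended this order to
SPDEs, assuming bounds on derivatives up to the third order and \eqref{theta}
with $\theta=1$. For coefficients that are only Lipschitz, the best result we
know is that of Li, Sun, Wang and Xie \cite{LSWX}. They allow unbounded and
time-dependent drifts, and their $L^p$ order is, in our notation,
$\theta(p-1)/(p+p\theta(p-1))$. Further rates in finite dimensions were given by
Cheng, Hao and Zhang \cite{CHZ}, who include $\alpha\le1$, by Yang and Yin
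\cite{YY} and Su and Wang \cite{SW} for multiplicative noise, and by Sun and Xie
\cite{SX2} for switching diffusions. For a scalar fast equation with no feedback
from the slow variable, Zhao, Liu and Wang \cite{ZLW} found a transition between
Gaussian and stable fluctuations. The three normalizations in \eqref{phi} below
already appear in their limit theorems.

The present work has two parts. The first concerns switching. Under the
hypotheses of \cite{BYY}, we prove the order $\min\{1/2,\theta+1-1/\alpha\}$,
for one class and for several classes, and we show that it is optimal.

The second part concerns a fast SPDE and contains our main result,
Theorem~\ref{main}. Under the hypotheses of \cite[Theorem 3.1]{BYY}, it gives
the optimal order $\min\{1/2,\theta\}$. For bounded drifts, therefore, the order
$1-1/\alpha$ can be exceeded. For arbitrary Lipschitz drifts and
$\alpha=\beta>1$, it gives $\min\{1-1/\alpha,\theta\}$. This improves the
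autonomous case of \cite{LSWX}, and it yields the order of \cite{SX} with no
differentiability and with $\theta=1-1/\alpha$ in place of $\theta=1$. Both
parts cover stability indices in $(0,1]$, a range left open in \cite{BYY}. The
initial values are arbitrary, and the supremum in time is inside the
expectation. We also find a discontinuity at $\alpha=2$. For heat equations on
an interval with $a_k\equiv1$ and bounded slow drift, the optimal order is
$1/(2\alpha)$ for $1<\alpha<2$, but it is $1/2$ for $\alpha=2$.

Khasminskii's discretization loses part of the rate, while the Poisson equation
requires smoothness. We compare the fast component at time $t$ with the frozen
process whose parameter is the value of the \emph{averaged} solution at the same
time $t$. This parameter is independent of the fast noise. The error then splits
into a centred fluctuation, which is estimated by martingales, and a lag, which
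is estimated path by path. Several ingredients come from elsewhere. Comparison
with a process frozen at the current parameter is used for locally stationary
time series (Dahlhaus, Richter and Wu \cite{DRW}), and fast dynamics driven by a
prescribed slow path appear in Hairer and Li \cite{HL}. Bounding martingale
projections by resampling one innovation is the method of Wu \cite{Wu}. The use
of a unitary dilation for maximal inequalities is due to Hausenblas and Seidler
\cite{HS}.

Section~\ref{s2} treats Markov switching, first with one weakly irreducible
class and then with several. Section~\ref{s3} treats the system with a fast
SPDE.

\section{SPDEs with fast Markov switching}\label{s2}

We begin with notation. Let $(H,\langle\cdot,\cdot\rangle,|\cdot|)$ be a real
Hilbert space with orthonormal basis $\{e_k\}_{k\ge1}$, and write
$x_k=\langle x,e_k\rangle$ for $x\in H$. Let $\alpha,\beta\in(0,2]$ and
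\[
L(t)=\sum_k a_kL_k(t)e_k,\qquad Z(t)=\sum_k q_kZ_k(t)e_k,\qquad a_k,q_k\ge0,
\]
where $L_k$ and $Z_k$ are real L\'evy processes with
$\E\e^{\mathrm iuL_k(t)}=\e^{-t|u|^\alpha}$ and
$\E\e^{\mathrm iuZ_k(t)}=\e^{-t|u|^\beta}$. These processes and the switching
chain are assumed to be mutually independent.

We fix $T>0$ and take $\ve\in(0,1/2]$. Positive constants $c$, and the constants
implicit in $\lesssim$ and $\asymp$, do not depend on $\ve$ or on the initial
values. We write $\|\xi\|_p=(\E|\xi|^p)^{1/p}$. An exponent $p$ is
\emph{admissible} if $0<p<\alpha$, or if $p=\alpha=2$. We say that \emph{the
error is at least of order} $\delta(\ve)$ if, for some $c>0$ and all small
$\ve$,
\[
\PP\bigl(|X^\ve(T)-\bX(T)|\ge c\,\delta(\ve)\bigr)\ge c .
\]
This bounds every $L^p$ norm of the error from below.

Three standard facts will be used. First, for deterministic $g_k$ and
$0<p<\alpha$ (any $p>0$ if $\alpha=2$),
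\begin{equation}\label{PZ}
\Bigl\|\sum_k\int g_k\dd L_k\,e_k\Bigr\|_p
\lesssim\Bigl(\sum_k\int|g_k(u)|^\alpha\dd u\Bigr)^{1/\alpha};
\end{equation}
see Priola and Zabczyk \cite[Section 4]{PZ}. Second, for $\alpha<2$, the times
and sizes $(u,z)$ of the jumps of $a_kL_k$ form a Poisson process with intensity
$c_\alpha a_k^\alpha|z|^{-1-\alpha}\dd u\dd z$. By symmetry, no drift appears
when the jumps are split according to $|z|$. Third, suppose that
$Ae_k=-\lambda_ke_k$ with $\lambda_k>0$. Let $U_t$ be the shift group on
$L^2(\R;H)$, and let $J:H\to L^2(\R;H)$ be the isometry given by
$(Je_k)(s)=\sqrt{2\lambda_k}\,\e^{-\lambda_ks}\one_{\{s>0\}}e_k$. Then
$J^*U_tJ=\e^{tA}$ for $t\ge0$, so that
\begin{equation}\label{dil}
\Bigl|\int_0^t\e^{(t-s)A}h(s)\dd s\Bigr|\le\Bigl|\int_0^tU_{-s}Jh(s)\dd s\Bigr|,
\qquad h\in L^1(0,T;H).
\end{equation}
Finally, for $\ell>0$ we put
\[
\psi_\alpha(\ell)=\ell\quad(\alpha>1),\qquad
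\psi_1(\ell)=\ell\log(\e+1/\ell),\qquad
\psi_\alpha(\ell)=\ell^\alpha\quad(\alpha<1).
\]

\subsection{A single weakly irreducible class}

Let $r^\ve$ be a Markov chain on a finite set $\St$, with a fixed initial state
and generator $\widetilde Q/\ve+\widehat Q$, where $\widetilde Q$ and
$\widehat Q=(\hat q_{ij})$ are generators. In this subsection $\widetilde Q$ is
weakly irreducible, that is, it has a unique stationary distribution $\nu$. The
rows of $\e^{t\widetilde Q}$ then converge to $\nu$ exponentially fast. With
$\bar b(x)=\sum_i\nu_ib(x,i)$, consider
\begin{align}
\mathrm dX^\ve(t)&=\{AX^\ve(t)+b(X^\ve(t),r^\ve(t))\}\dd t+\mathrm dL(t),
&X^\ve(0)&=x,\label{sw}\\
\mathrm d\bX(t)&=\{A\bX(t)+\bar b(\bX(t))\}\dd t+\mathrm dL(t),
&\bX(0)&=x.\label{av}
\end{align}
Our assumptions are the following.
\begin{itemize}
\item[(A1)] $A$ is self-adjoint and $Ae_k=-\lambda_ke_k$, where
$0<\lambda_1\le\lambda_2\le\cdots$.
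\item[(A2)] For each $i\in\St$, the map $b(\cdot,i):H\to H$ is Lipschitz.
\item[(A3)] $\sum_ka_k^\alpha\psi_\alpha(1/\lambda_k)<\infty$.
\item[(A4)] $\sum_ka_k^\alpha\lambda_k^{-\alpha(1-\rho)}<\infty$ for some
$\rho\in(0,1/2]$.
\end{itemize}
For $\alpha>1$, condition \eqref{theta} implies (A3), and it implies (A4) with
$\rho=\min\{1/2,\theta+1-1/\alpha\}$.

Let $L_A(t)=\int_0^t\e^{(t-u)A}\dd L(u)$. Lemma~\ref{L1} below, with $E=[0,T]$
and $\ell_k=1/\lambda_k$, shows that
\begin{equation}\label{M}
M:=1+|x|+\int_0^T|L_A(t)|\dd t\qquad\text{satisfies}\qquad\|M\|_p\lesssim1+|x|
\end{equation}
for admissible $p$. After $L_A$ is subtracted, the mild forms of \eqref{sw} and
\eqref{av} are Volterra equations with Lipschitz nonlinearities. Each has a
unique continuous solution, path by path. In particular, $X^\ve-\bX$ is
continuous. Gronwall's inequality gives
\begin{equation}\label{apr}
\sup_{t\le T}|X(t)-L_A(t)|\lesssim M
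\end{equation}
for any such mild solution $X$ whose drift is bounded by $c(1+|X|)$.

\begin{thm}\label{one}
Let {\rm(A1)--(A4)} hold. Then, for every $x\in H$ and every admissible $p$,
\begin{equation}\label{swrate}
\Bigl\|\sup_{t\le T}|X^\ve(t)-\bX(t)|\Bigr\|_p\lesssim(1+|x|)\ve^\rho .
\end{equation}
The order is optimal in the following sense.
\begin{itemize}
\item[\rm(i)] For any such $A$ and $L$, there are a chain and a drift for which
the error is at least of order $\ve^{1/2}$.
\item[\rm(ii)] If $\max\{0,1-1/\alpha\}<\rho_0<1/2$, there is a system that
satisfies {\rm(A1)--(A4)} for every $\rho\in(0,\rho_0)$ and whose error is at
least of order $\ve^{\rho_0}$.
\end{itemize}
\end{thm}

The proof rests on three lemmas.

\begin{lem}\label{L1}
Let $(E,\mathfrak m)$ be a finite measure space and $0<\ell_k\le1/\lambda_1$.
Let $g_k:E\times[0,T]\to[-1,1]$ be measurable, with
$\int_E|g_k(\xi,u)|\,\mathfrak m(\mathrm d\xi)\le2\ell_k$ for all $u$. Put
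$\Phi(\xi)=\sum_ka_k\int_0^Tg_k(\xi,u)\dd L_k(u)\,e_k$. Then, for admissible $p$
(any $p>0$ if $\alpha=2$),
\[
\Bigl\|\int_E|\Phi|\dd\mathfrak m\Bigr\|_p\lesssim
v:=\Bigl(\sum_ka_k^\alpha\psi_\alpha(\ell_k)\Bigr)^{1/\alpha}.
\]
\end{lem}

\begin{proof}
By monotone convergence we may keep only finitely many modes, and we may assume
$v>0$. If $\alpha>1$, take $p\ge1$ and apply Minkowski's inequality, then
\eqref{PZ} with $|g_k|^\alpha\le|g_k|$, and then Jensen's inequality on $E$.

Let $\alpha\le1$, so that $p<1$. Write $\Phi=\Phi'+\Phi''+\Phi'''$, where the
three terms collect, in mode $k$, the jumps with $|z|\le v$, those with
$v<|z|\le v/\ell_k$, and the remaining ones. It\^o's isometry, the triangle
inequality and the subadditivity of $t\mapsto t^p$ give, respectively,
\begin{align*}
\E\int_E|\Phi'|^2\dd\mathfrak m
&\lesssim v^{2-\alpha}\sum_ka_k^\alpha\ell_k\lesssim v^2,\\
\E\int_E|\Phi''|\dd\mathfrak m
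&\lesssim\sum_{k:\,\ell_k<1}a_k^\alpha\ell_k\int_v^{v/\ell_k}z^{-\alpha}\dd z
\lesssim v^{1-\alpha}\sum_ka_k^\alpha\psi_\alpha(\ell_k)=v,\\
\E\Bigl(\int_E|\Phi'''|\dd\mathfrak m\Bigr)^p
&\lesssim\sum_ka_k^\alpha\ell_k^p(v/\ell_k)^{p-\alpha}\le v^p.\qedhere
\end{align*}
\end{proof}

For an integrable function $m\ge0$ on $[0,T]$, extended by zero, put
\[
m_n=\int_{(n-1)\ve}^{n\ve}m(t)\dd t,\qquad
[m]_\ve=\Bigl(\sum_{n\ge1}m_n^2\Bigr)^{1/2}.
\]
Then $[m]_\ve\le\ve^{1/2}\|m\|_{L^2(0,T)}$. A shift of the time grid changes
$[m]_\ve$ by a factor of at most $2$.

\begin{lem}\label{block}
Under {\rm(A1), (A3)} and {\rm(A4)}, we have
$\|\,[\,|L_A|\,]_\ve\|_p\lesssim\ve^\rho$ for admissible $p$.
\end{lem}

\begin{proof}
We may again keep finitely many modes. If $\alpha=2$, then
$\E\int_0^T|L_A|^2\dd t\lesssim\sum_ka_k^\alpha/\lambda_k<\infty$, which gives
the bound $\ve^{1/2}$. If $\alpha<2$, the same argument applies to the part of
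$L_A$ made of the jumps with $|z|\le1$. The norm of the other part is at most
the sum of $|z|g_{k,u}(t)$ over all jumps with $|z|>1$, where
$g_{k,u}(t)=\e^{-\lambda_k(t-u)}\one_{\{u\le t\le T\}}$. With
$R_k=\lambda_k^{1-\rho}$,
\[
[g_{k,u}]_\ve^2\le\lambda_k^{-1}(\ve\wedge\lambda_k^{-1})\le\ve^{2\rho}R_k^{-2}.
\]
Let $m(t)$ be the sum over the jumps with $1<|z|\le R_k$. The formulas for the
mean and variance of a Poisson sum, together with (A3) and (A4), give
\[
\E m_n\lesssim\ve\sum_k\frac{a_k^\alpha}{\lambda_k}
\int_1^{1\vee\lambda_k}z^{-\alpha}\dd z\lesssim\ve,\qquad
\sum_n\operatorname{Var}m_n\lesssim
\sum_ka_k^\alpha R_k^{2-\alpha}\ve^{2\rho}R_k^{-2}\lesssim\ve^{2\rho}.
\]
There are $O(1/\ve)$ blocks, so $\E[m]_\ve^2\lesssim\ve+\ve^{2\rho}$. The jumps
with $|z|>R_k$ contribute at most $\ve^\rho\sum|z|/R_k$. This sum is compound
Poisson, with L\'evy measure
$cT(\sum_ka_k^\alpha R_k^{-\alpha})\,s^{-1-\alpha}\dd s$ on $(1,\infty)$. By
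(A4), its $p$th moment is bounded.
\end{proof}

\begin{lem}\label{chain}
Let $r$ be a chain with generator $\widetilde Q/\ve$ and any initial state. Let
$h(t,i)$ be a deterministic measurable function with values in a Hilbert space,
such that $\sum_i\nu_ih(t,i)=0$ and $|h(t,i)|\le m(t)$. Then
\[
\Bigl\|\sup_{t\le T}\Bigl|\int_0^th(s,r(s))\dd s\Bigr|\,\Bigr\|_2\lesssim[m]_\ve .
\]
\end{lem}

\begin{proof}
Put $\Xi_n=\int_{(n-1)\ve}^{n\ve}h(s,r(s))\dd s$, $\G_i=\sigma(r(s):s\le i\ve)$
and $D_i=\E(\cdot\mid\G_i)-\E(\cdot\mid\G_{i-1})$. Exponential convergence to
$\nu$ gives $|\E(\Xi_n\mid\G_i)|\lesssim\e^{-c(n-i)}m_n$ for $0\le i\le n$.
Write
\[
\Xi_n=\E(\Xi_n\mid\G_0)+\sum_{j=0}^{n-1}D_{n-j}\Xi_n .
\]
For fixed $j$, the variables $D_{n-j}\Xi_n$, $n>j$, are martingale differences
of size $O(\e^{-cj}m_n)$. By Doob's inequality, the maximum of their partial
sums has $L^2$ norm $O(\e^{-cj}[m]_\ve)$, which is summable in $j$. The terms
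$\E(\Xi_n\mid\G_0)$ and the last incomplete block contribute at most a constant
times $\sum_n\e^{-cn}m_n+\max_nm_n\lesssim[m]_\ve$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{one}]
Put $h(t,i)=U_{-t}J\{b(\bX(t),i)-\bar b(\bX(t))\}$. By (A2), \eqref{dil} and
Gronwall's inequality,
\[
\sup_{t\le T}|X^\ve(t)-\bX(t)|\lesssim
\Gamma:=\sup_{t\le T}\Bigl|\int_0^th(s,r^\ve(s))\dd s\Bigr|.
\]
By \eqref{apr}, $|h(t,i)|\lesssim m(t):=M+|L_A(t)|$.

Fix $\Lambda>\max_i|\hat q_{ii}|$. Let $\tau_0=0$ and let
$\tau_1<\tau_2<\cdots$ be the rings of a Poisson clock of rate $\Lambda$. We may
realize $r^\ve$ as the chain that moves with generator $\widetilde Q/\ve$
between rings and takes one step of the stochastic matrix
$P=I+\widehat Q/\Lambda$ at each ring. Conditionally on $L$, on the clock and on
$r^\ve|_{[0,\tau_j]}$, Lemma~\ref{chain} applies on
$[\tau_j,\tau_{j+1})\cap[0,T]$. Let $n_T$ be the number of rings before $T$.
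Summing over $j\le n_T$, we obtain
\[
\E(\Gamma^2\mid L)\lesssim\E\bigl((1+n_T)^2\bigr)[m]_\ve^2
\lesssim\bigl(\ve^{1/2}M+[\,|L_A|\,]_\ve\bigr)^2 .
\]
Since $p\le2$, \eqref{swrate} follows from Jensen's inequality, \eqref{M} and
Lemma~\ref{block}.

For the lower bounds, let $r^\ve$ flip between $-1$ and $1$ at rate $1/\ve$, and
put $w(t)=\e^{-\lambda_1(T-t)}$.

(i) Take $b(x,i)=ie_1$. The error at time $T$ is $Se_1$ with
$S=\int_0^Twr^\ve\dd t$. For $t_1\le\dots\le t_4$,
\[
\E\, r^\ve(t_1)r^\ve(t_2)=\e^{-2(t_2-t_1)/\ve},\qquad
\E\prod_{j=1}^4r^\ve(t_j)=\e^{-2(t_2-t_1)/\ve}\e^{-2(t_4-t_3)/\ve}.
\]
Hence $\E S^2\gtrsim\ve$ and $\E S^4\lesssim\ve^2$, and the Paley--Zygmund
inequality applies.

(ii) Take $\lambda_k=k^2$, $a_k^\alpha=k^{2\alpha(1-\rho_0)-1}$, the initial
value $0$, and $b(x,i)=i|\Pi x|e_1$, where $\Pi$ is the projection onto
$e_1^\perp$. The assumptions hold for $\rho<\rho_0$. The error at time $T$ is
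$Se_1$ with $S=\int_0^Twr^\ve|\Pi L_A|\dd t$.

Put $n=\lceil\ve^{-1/2}\rceil$ and $R=\ve^{\rho_0-1}$. Mark the jumps with
$n\le k\le2n$, $u\le T/2$ and $R\le z\le2R$. Their number is Poisson with mean
$\asymp n^{2\alpha(1-\rho_0)}R^{-\alpha}\asymp1$, so it takes each of the values
$0$ and $1$ with probability at least $c$. Let $\zeta$ be $\Pi L_A$ with the
marked jumps removed. It is independent of these jumps, and it has the law of
$\Pi L_A$ given that there are none. Thus
$\sup_t\E|\zeta(t)|^{\alpha/2}\lesssim1$ by \eqref{PZ}.

Let $S_0$ and $S_1$ be the values of $S$ for the paths $\zeta$ and
$\zeta+zg_{k,u}e_k$, where $(k,u,z)$ is one independent marked jump. For
$v\ge0$,
\[
\bigl||\zeta+ve_k|-|\zeta|-v\bigr|\le2(|\zeta|\wedge v)
\le2|\zeta|^{\alpha/2}v^{1-\alpha/2}.
\]
Since $\lambda_k\asymp1/\ve$, it follows that
\[
\E\Bigl|S_1-S_0-z\int_u^Twr^\ve g_{k,u}\dd t\Bigr|
\lesssim R^{1-\alpha/2}\ve=o(\ve^{\rho_0}).
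\]
With probability $\e^{-2}$ the chain does not flip in $[u,u+2\ve]$, and then
\[
z\Bigl|\int_u^Twr^\ve g_{k,u}\dd t\Bigr|
\ge Rw(u)\frac{1-2\e^{-2\ve(\lambda_k-1)}}{\lambda_k-1}\gtrsim R\ve=\ve^{\rho_0}.
\]
So one of $|S_0|$ and $|S_1|$ exceeds $c\ve^{\rho_0}$ with probability at least
$c$. The same is then true of $|S|$, with a smaller $c$.
\end{proof}

\subsection{Several weakly irreducible classes}

Now let $\St=\St_1\cup\dots\cup\St_l$ and
$\widetilde Q=\operatorname{diag}(\widetilde Q_1,\dots,\widetilde Q_l)$, where
$\widetilde Q_k$ is weakly irreducible with stationary distribution $\nu^k$. Let
$\bar r^\ve(t)$ be the index of the class that contains $r^\ve(t)$, and put
\[
\bar q_{kk'}=\sum_{i\in\St_k}\sum_{i'\in\St_{k'}}\nu_i^k\hat q_{ii'},\qquad
\bar b(x,k)=\sum_{i\in\St_k}\nu^k_ib(x,i).
\]
Let $\bar r$ be a chain with generator $\overline Q=(\bar q_{kk'})$, started at
$\bar r^\ve(0)$. In this subsection, $\bX$ solves \eqref{av} with the drift
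$\bar b(\bX(t),\bar r(t))$. A strong error is defined only once $r^\ve$ and
$\bar r$ are coupled. In \cite{BYY} this is done by Skorokhod's theorem, and the
rate is left open. We use an explicit coupling.

\begin{thm}\label{many}
Let {\rm(A1)--(A4)} hold. For each $\ve$ there is a coupling of $r^\ve$ and
$\bar r$, independent of $L$, such that
$\PP(\bar r^\ve(t)\ne\bar r(t)\text{ for some }t\le T)\lesssim\ve$ and
\eqref{swrate} holds for every $x\in H$ and every admissible $p$.
\end{thm}

\begin{proof}
Let $\widehat X$ solve the averaged equation with $\bar r^\ve$ in place of
$\bar r$, and realize $r^\ve$ with the clock used above. The class is constant
between rings. Hence $\widehat X$ is determined on $[\tau_j,\tau_{j+1})$ by $L$,
the clock and $r^\ve|_{[0,\tau_j]}$. The proof of \eqref{swrate}, with
Lemma~\ref{chain} applied in the current class, therefore gives the same bound
for $X^\ve-\widehat X$.

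Given the clock, we construct $\bar r$ by induction, constant between rings.
Suppose that the coupling has not failed by time $\tau_j$, and that the common
class is then $k$. Given the past up to $\tau_j$, the law of
$r^\ve(\tau_{j+1}-)$ is within $O(\e^{-c(\tau_{j+1}-\tau_j)/\ve})$ of $\nu^k$ in
total variation. Couple this variable maximally with a state $\xi_j$ of
conditional law $\nu^k$. If the two states agree, move both by the same step of
$P$. If they do not, the coupling fails, and the two constructions continue
independently, each later $\xi_j$ being drawn from $\nu^{\bar r(\tau_j)}$. In
all cases, $\bar r(\tau_{j+1})$ is the class reached from $\xi_j$ by its step of
$P$.

Given the clock, $(\bar r(\tau_j))_j$ is a Markov chain with matrix
$I+\overline Q/\Lambda$. Thus $\bar r$ has generator $\overline Q$. The event
$F$ of a failure by time $T$ satisfies
\[
\PP(F)\lesssim\sum_{j\ge0}\PP(\tau_j\le T)\,\E\e^{-c\tau_1/\ve}\lesssim\ve .
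\]
By \eqref{apr}, $\sup_{t\le T}|\widehat X(t)-\bX(t)|\lesssim M\one_F$. Since $F$
is independent of $L$, the $L^p$ norm of the right side is at most
$c(1+|x|)\ve^{1/p}$, and $1/p\ge1/2\ge\rho$.
\end{proof}

\section{SPDEs coupled to a fast equation with stable noise}\label{s3}

We turn to the system
\begin{align}
\mathrm dX^\ve(t)&=\{AX^\ve(t)+b(X^\ve(t),Y^\ve(t))\}\dd t+\mathrm dL(t),
&X^\ve(0)&=x,\label{slow}\\
\mathrm dY^\ve(t)&=\ve^{-1}\{BY^\ve(t)+f(X^\ve(t),Y^\ve(t))\}\dd t
+\ve^{-1/\beta}\mathrm dZ(t),&Y^\ve(0)&=y,\label{fast}
\end{align}
under the following assumptions.
\begin{itemize}
\item[(B1)] (A1) holds, $B$ is self-adjoint, and $Be_k=-\mu_ke_k$, where
$0<\mu_1\le\mu_2\le\cdots$.
\item[(B2)] For some $\gamma\in[0,1]$ with $\gamma<\beta$,
\[
|b(x,y)-b(x',y')|\le K_1\bigl(|x-x'|+\min\{|y-y'|,|y-y'|^\gamma\}\bigr).
\]
\item[(B3)] $|f(x,y)-f(x',y')|\le K_2|x-x'|+K_3|y-y'|$, and
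$\kappa:=\mu_1-K_3>0$.
\item[(B4)] (A3) holds and $\sum_kq_k^\beta\psi_\beta(1/\mu_k)<\infty$.
\end{itemize}
A bounded Lipschitz drift, as in \cite{BYY}, satisfies (B2) with $\gamma=0$. If
$\beta>1$, every Lipschitz drift satisfies it with $\gamma=1$.

The process $\widetilde Z(s)=\ve^{-1/\beta}Z(\ve s)$ has the law of $Z$. Put
$O(s)=\int_0^s\e^{(s-u)B}\dd\widetilde Z(u)$, so that the stochastic convolution
in \eqref{fast} is $O(t/\ve)$. By Lemma~\ref{L1}, $O$ has locally integrable
paths. As in Section~\ref{s2}, the system has a unique mild solution, path by
path. So does the frozen equation
\begin{equation}\label{frozen}
Y^z(s;y)=\e^{sB}y+\int_0^s\e^{(s-u)B}f(z,Y^z(u;y))\dd u+O(s),
\end{equation}
simultaneously for all $z,y\in H$. By Lemma~\ref{erg} below, \eqref{frozen} has
a unique invariant probability measure $\pi^z$, and
$\bar b(z)=\int_Hb(z,u)\,\pi^z(\mathrm du)$ is Lipschitz. Let $\bX$ solve
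\eqref{av} with this $\bar b$. Define
\begin{equation}\label{phi}
\varphi(\ve)=\begin{cases}
\ve^{1/2},&\gamma<\beta/2\text{ or }\beta=2,\\
(\ve\log(1/\ve))^{1/2},&\gamma=\beta/2<1,\\
\ve^{1-\gamma/\beta},&\gamma>\beta/2,
\end{cases}
\qquad
\omega(\ve)=\Bigl(\sum_ka_k^\alpha\psi_\alpha(\ve\wedge\lambda_k^{-1})\Bigr)^{1/\alpha}.
\end{equation}
By (A3) and dominated convergence, $\omega(\ve)\to0$. If $\alpha>1$ and
\eqref{theta} holds with $0<\theta\le1/\alpha$, then
$\omega(\ve)\lesssim\ve^\theta$, because
$\ve\wedge\lambda_k^{-1}\le\ve^{\alpha\theta}\lambda_k^{\alpha\theta-1}$.

\begin{thm}\label{main}
Let {\rm(B1)--(B4)} hold. Let $p$ be admissible, with $p\gamma<\beta$ if
$\beta<2$. Then, for all $x,y\in H$,
\begin{equation}\label{rate}
\Bigl\|\sup_{t\le T}|X^\ve(t)-\bX(t)|\Bigr\|_p
\lesssim(1+|x|+|y|)\varphi(\ve)+\omega(\ve).
\end{equation}
In particular, if $b$ is bounded, $\alpha>1$ and \eqref{theta} holds, the order
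is $\min\{1/2,\theta\}$.
\end{thm}

\begin{thm}\label{wiener}
In the setting of Theorem~\ref{main}, suppose that $\alpha=2$,
$\sup_ka_k<\infty$ and $\sum_k\mu_k^{-3}<\infty$. Then \eqref{rate} holds
without the term $\omega(\ve)$.
\end{thm}

\begin{thm}\label{lower}
{\rm(i)} Let {\rm(B1)} and {\rm(B4)} hold with $q_1>0$, and let $\gamma\in[0,1]$
with $\gamma<\beta$. For $f=0$ and $y=0$, there is a drift $b$ satisfying
{\rm(B2)} for which the error is at least of order $\varphi(\ve)$.

{\rm(ii)} Let $1\le\alpha<2$, $0<\theta\le1/2$, $\lambda_k=\mu_k=k^2$ and
$a_k^\alpha=k^{1-2\alpha\theta}$. Then $\omega(\ve)\asymp\ve^\theta$, with an
extra factor $\log(1/\ve)$ if $\alpha=1$. There are $q_k>0$ and bounded maps
$b,f$ satisfying {\rm(B1)--(B4)} with $\gamma=0$, with $f$ G\^ateaux
differentiable, such that for $x=y=0$ the error is at least of order
$\ve^\theta(\log(1/\ve))^{-5}$.
\end{thm}

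Condition (B2) remains true when $\gamma$ is increased. In proving upper bounds,
we may therefore replace $\gamma=0$ by a small positive number, without changing
$\varphi$ or violating $p\gamma<\beta$. With this convention, put
$\eta=\beta/\gamma$ if $\beta<2$, and $\eta=3$ if $\beta=2$. Then
$\eta>\max\{1,p\}$. For $N\ge1$ let
\[
s_N=N^{1/2}\quad(\eta>2),\qquad s_N=(N\log(\e+N))^{1/2}\quad(\eta=2),\qquad
s_N=N^{1/\eta}\quad(\eta<2).
\]
Thus $\ve s_N\asymp\varphi(\ve)$ when $N\asymp1/\ve$. We prepare the proofs with
four lemmas, in which (B1)--(B4) are assumed.

\begin{lem}\label{erg}
Path by path,
\begin{equation}\label{contr}
|Y^z(s;y)-Y^{z'}(s;y')|\le\e^{-\kappa s}|y-y'|+K_2\kappa^{-1}|z-z'|.
\end{equation}
Equation \eqref{frozen} has a unique invariant probability measure $\pi^z$, the
map $\bar b$ is Lipschitz, and
\begin{equation}\label{bias}
|\E b(z,Y^z(s;y))-\bar b(z)|\lesssim\e^{-\kappa\gamma s}(1+|y|+|z|).
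\end{equation}
\end{lem}

\begin{proof}
The noise cancels in the difference of two solutions. Multiplying the norm of
this difference by $\e^{\mu_1s}$ and applying Gronwall's inequality gives
\eqref{contr}. For $s\le1$, Gronwall's inequality also gives
$|Y^z(s;0)|\lesssim1+|z|+|O(s)|+\int_0^1|O|\dd u$. As $\gamma<\beta$, it follows
from \eqref{PZ} and Lemma~\ref{L1} that $\E|Y^z(s;0)|^\gamma\lesssim1+|z|$ for
$s\le1$.

The laws with a finite moment of order $\gamma$ form a complete space for the
Wasserstein distance associated with the metric $|y-y'|^\gamma$. The transition
operator at time $s$ preserves this space and, by \eqref{contr}, contracts it by
the factor $\e^{-\kappa\gamma s}$. The operator at time $1$ thus has a unique
fixed point $\pi^z$ there. Iterating from the point mass at $0$ shows that
$\int|u|^\gamma\pi^z(\mathrm du)\lesssim1+|z|$. The transition operators
commute, so $\pi^z$ is invariant. By \eqref{contr}, $Y^z(s;y)$ converges in law
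to $\pi^z$ for every $y$, which gives uniqueness among all probability measures.
The contraction and (B2) give \eqref{bias}. Finally,
$z\mapsto\E b(z,Y^z(s;0))$ is Lipschitz uniformly in $s$, by \eqref{contr}.
Hence so is its limit $\bar b$.
\end{proof}

The next lemma bounds the fluctuation. No regularity of the path $z(\cdot)$ is
required.

\begin{lem}\label{fluct}
Let $z:[0,N]\to H$ be deterministic and measurable. Let $V(s)$ be a
deterministic, strongly measurable family of linear contractions from $H$ into a
Hilbert space. Put
\[
\xi(s)=V(s)\bigl\{b(z(s),Y^{z(s)}(s;y))-\E b(z(s),Y^{z(s)}(s;y))\bigr\}.
\]
If $0<p\le2$ and $p<\eta$, then, uniformly in $z(\cdot)$, $V$, $y$ and $N\ge1$,
\[
\Bigl\|\sup_{t\le N}\Bigl|\int_0^t\xi(s)\dd s\Bigr|\,\Bigr\|_p\lesssim s_N .
\]
\end{lem}

\begin{proof}
We may assume that $p\ge1$ and, extending $V$ by zero, that $N$ is an integer.
For $s\in[i-1,i]$ put
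\[
O^{(i)}(s)=\int_{i-1}^s\e^{(s-u)B}\dd\widetilde Z(u),\qquad
W_i=|O^{(i)}(i)|+\int_{i-1}^i|O^{(i)}(s)|\dd s .
\]
The $W_i$ are the norms of i.i.d.\ symmetric $\beta$-stable vectors in
$H\times L^1(0,1;H)$. Choose $C$ with $\PP(W_1>C)\le1/4$. For independent
symmetric vectors $\zeta_i$, L\'evy's inequality \cite[Proposition 2.3]{LT}
states that $\PP(\max_i\|\zeta_i\|>v)\le2\PP(\|\sum_i\zeta_i\|>v)$. By
stability, it gives $\PP(\max_{i\le n}W_i>Cn^{1/\beta})\le1/2$ for every $n$.
Hence $\PP(W_1>v)\lesssim v^{-\beta}$. If $\beta=2$, all moments of $W_1$ are
finite. In both cases,
\begin{equation}\label{tail}
\PP(1+W_i^\gamma>v)\lesssim v^{-\eta},\qquad v>0.
\end{equation}

Let $\G_i$ be generated by $\widetilde Z$ up to time $i$, and put
$D_i=\E(\cdot\mid\G_i)-\E(\cdot\mid\G_{i-1})$. Fix $i$, and let a prime indicate
that the increments of $\widetilde Z$ on $[i-1,i]$ have been replaced by an
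independent copy. Then $D_i\xi(s)=\E(\xi(s)-\xi'(s)\mid\G_i)$. For any $z$, the
distance $\Delta(s)$ between $Y^z(s;y)$ and its primed version vanishes for
$s\le i-1$. By Gronwall's inequality and the argument for \eqref{contr},
\[
\Delta(s)\lesssim\begin{cases}
|O^{(i)}(s)|+|O^{(i)\prime}(s)|+W_i+W_i',&i-1\le s\le i,\\
\e^{-\kappa(s-i)}(W_i+W_i'),&s\ge i.
\end{cases}
\]
These bounds do not depend on $z$, so they can be used with $z=z(s)$. By (B2)
and Jensen's inequality,
\begin{equation}\label{proj}
\int_{n-1}^n|D_i\xi(s)|\dd s\lesssim\e^{-\kappa\gamma(n-i)}(1+W_i^\gamma),
\qquad i\le n\le N .
\end{equation}
For $s\in(n-1,n]$ we have $\xi(s)=\sum_{j=0}^{n-1}D_{n-j}\xi(s)$. Put
$d_i^j=\e^{\kappa\gamma j}\int_{i+j-1}^{i+j}D_i\xi(s)\dd s$. Using \eqref{proj}
on the last incomplete block, we get
\begin{equation}\label{dec}
\sup_{t\le N}\Bigl|\int_0^t\xi\dd s\Bigr|\lesssim
\sum_{j=0}^{N-1}\e^{-\kappa\gamma j}
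\Bigl(\max_{n\le N-j}\Bigl|\sum_{i=1}^nd_i^j\Bigr|+\max_{i\le N}(1+W_i^\gamma)\Bigr).
\end{equation}

Fix $j$. The $d_i=d_i^j$ are martingale differences. By \eqref{tail} and
\eqref{proj}, $\PP(|d_i|>v)\lesssim v^{-\eta}$ uniformly in $i$ and $j$.
Integrating this bound gives
\[
N\,\E\bigl(|d_i|^2;\,|d_i|\le s_N\bigr)\lesssim s_N^2,\qquad
N\,\E\bigl(|d_i|^p;\,|d_i|>s_N\bigr)\lesssim Ns_N^{p-\eta}\le s_N^p .
\]
Split $d_i$ at the level $s_N$ and centre both parts conditionally on
$\G_{i-1}$. Apply Doob's $L^2$ inequality to the bounded parts. To the other
parts apply the Burkholder--Davis--Gundy inequality, which for martingale
differences $\delta_i$ in a Hilbert space and $1\le p\le2$ gives
$\E\max_n|\sum_{i\le n}\delta_i|^p\lesssim\sum_i\E|\delta_i|^p$. The first
maximum in \eqref{dec} thus has $L^p$ norm $O(s_N)$. So does the second, since
by \eqref{tail} its $p$th moment is at most $s_N^p+cNs_N^{p-\eta}$. Summing over
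$j$ completes the proof.
\end{proof}

To measure the lag, set $\bX(t)=0$ for $t<0$ and put
$\Theta(h)=\int_0^T|\bX(t)-\bX(t-h)|\dd t$.

\begin{lem}\label{lag}
For every $c>0$ and every admissible $p$,
\[
\Bigl\|\int_0^\infty\e^{-c\tau}\Theta(\ve\tau)\dd\tau\Bigr\|_p
\lesssim(1+|x|)\,\ve\log(1/\ve)+\omega(\ve).
\]
\end{lem}

\begin{proof}
The function $\Theta$ is subadditive. Hence
$\int_0^n\Theta(\ve\tau)\dd\tau\le n^2\int_0^1\Theta(\ve\tau)\dd\tau$ for every
integer $n\ge1$, and it suffices to bound the last integral. With
$\mathcal S(t)=\e^{tA}\one_{\{t\ge0\}}$, write
\[
\bX(t)=\mathcal S(t)x+\int_0^T\mathcal S(t-s)\bar b(\bX(s))\dd s+L_A(t).
\]
Since $\|\e^{(t+h)A}-\e^{tA}\|\le1\wedge(h/t)$, we have
$\int_0^T\|\mathcal S(t)-\mathcal S(t-h)\|\dd t\lesssim\ve\log(1/\ve)$ for
$h\le\ve$. By \eqref{apr}, the first two terms therefore contribute at most
$cM\ve\log(1/\ve)$. For the third, put
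$g_k^0(t)=\e^{-\lambda_kt}\one_{\{t\ge0\}}$. For $h\le\ve$,
\[
\int_\R|g_k^0(t)-g^0_k(t-h)|\dd t=2\lambda_k^{-1}(1-\e^{-\lambda_kh})
\le2(\ve\wedge\lambda_k^{-1}).
\]
Now apply Lemma~\ref{L1} with $E=[0,T]\times[0,1]$,
$\ell_k=\ve\wedge\lambda_k^{-1}$ and
$g_k((t,\tau),u)=g_k^0(t-u)-g_k^0(t-\ve\tau-u)$.
\end{proof}

For Gaussian noise, a scalar Lipschitz function of $\bX$ can be more regular in
time than $\bX$ itself. The proof of this adapts the classical Dirichlet form
bound for the increments of a reversible process.

\begin{lem}\label{gauss}
Let $\alpha=2$ and $\sup_ka_k<\infty$. If $F:H\to\R$ is $1$-Lipschitz, $h>0$ and
$\sqrt h\le u\le T-h$, then
\[
\|F(\bX(u+h))-F(\bX(u))\|_2\lesssim(1+|x|)\sqrt h .
\]
\end{lem}

\begin{proof}
Put $\delta=\sqrt h$, $\zeta=\e^{\delta A}\bX(u-\delta)$ and
\[
\xi=\int_{u-\delta}^u\e^{(u-s)A}\dd L(s),\qquad
\tilde\xi=\int_{u-\delta}^{u+h}\e^{(u+h-s)A}\dd L(s).
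\]
By \eqref{PZ} and \eqref{apr}, $\sup_{t\le T}\|\bX(t)\|_2\lesssim1+|x|$. Hence
\[
\|\bX(u)-\zeta-\xi\|_2+\|\bX(u+h)-\zeta-\tilde\xi\|_2
\lesssim(1+|x|)(\delta+h+h/\delta)\lesssim(1+|x|)\sqrt h .
\]
Since $\zeta$ is independent of $(\xi,\tilde\xi)$, it suffices to prove
$\|F(\tilde\xi)-F(\xi)\|_2\lesssim\sqrt h$ for every $1$-Lipschitz $F$. By
approximation we may keep only finitely many modes, all with $a_k>0$.

Let $\sigma_k$ and $\tilde\sigma_k$ be the standard deviations of $\xi_k$ and
$\tilde\xi_k$, and let $r_k\in[0,1]$ be their correlation. The variance
$a_k^2(1-\e^{-2\lambda_kt})/\lambda_k$ is increasing and concave in $t$, so
$\sigma_k\le\tilde\sigma_k\le(1+h/\delta)\sigma_k$. The vector
$\xi'=\sum_k(\sigma_k/\tilde\sigma_k)\tilde\xi_ke_k$ has the law of $\xi$, and
$\|\xi'-\tilde\xi\|_2^2\le(h/\delta)^2\sum_k\sigma_k^2\lesssim h$. Moreover,
\[
2\sigma_k^2(1-r_k)\le\E(\tilde\xi_k-\xi_k)^2\le3a_k^2h\lesssim h .
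\]
Expand $F(\xi)$ in the orthonormal Hermite polynomials of the variables
$\xi_k/\sigma_k$, with coefficients $c_{\mathbf n}$, $\mathbf n=(n_k)$. We have
$\sum_{\mathbf n}n_kc_{\mathbf n}^2=\sigma_k^2\E(\partial_kF(\xi))^2$ and
$1-\prod_kr_k^{n_k}\le\sum_kn_k(1-r_k)$. Therefore
\[
\E(F(\xi')-F(\xi))^2=2\sum_{\mathbf n}c_{\mathbf n}^2\Bigl(1-\prod_kr_k^{n_k}\Bigr)
\le\sum_k2\sigma_k^2(1-r_k)\E(\partial_kF(\xi))^2\lesssim h,
\]
because $\sum_k(\partial_kF)^2\le1$ almost everywhere.
\end{proof}

We can now prove the three theorems.

\begin{proof}[Proof of Theorem~\ref{main}]
Define
\[
\widehat Y(t)=Y^{\bX(t)}(t/\ve;y),\qquad G_u(z)=f(z,Y^z(u/\ve;y)).
\]
By \eqref{contr}, $\widehat Y$ has integrable paths, and $G_u$ is Lipschitz with
a deterministic constant that does not depend on $u$ or $\ve$. Equation
\eqref{frozen} holds for all $z$ at once, so we may substitute $s=t/\ve$ and
$z=\bX(t)$ in it. Since $G_u(\bX(u))=f(\bX(u),\widehat Y(u))$, this gives
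\[
Y^\ve(t)-\widehat Y(t)=\frac1\ve\int_0^t\e^{(t-u)B/\ve}
\{f(X^\ve(u),Y^\ve(u))-f(\bX(u),\widehat Y(u))\}\dd u+R(t),
\]
where
\begin{equation}\label{R}
R(t)=\int_0^{t/\ve}\e^{\tau B}
\{G_{t-\ve\tau}(\bX(t-\ve\tau))-G_{t-\ve\tau}(\bX(t))\}\dd\tau .
\end{equation}
Take norms, integrate in time and use (B3). The term with $K_3$ can be moved to
the left side, and we obtain
\begin{equation}\label{YY}
\kappa\int_0^t|Y^\ve-\widehat Y|\dd s\le
K_2\int_0^t|X^\ve-\bX|\dd s+\mu_1\int_0^T|R|\dd s .
\end{equation}
Let $b^\ve(s)$ be the function $z\mapsto\E b(z,Y^z(s/\ve;y))$ evaluated at
$z=\bX(s)$. In the mild equation for $X^\ve-\bX$, split the drift as
\[
b(X^\ve,Y^\ve)-\bar b(\bX)=\{b(X^\ve,Y^\ve)-b(\bX,\widehat Y)\}
+\{b(\bX,\widehat Y)-b^\ve\}+\{b^\ve-\bar b(\bX)\}.
\]
Apply (B2) and \eqref{YY} to the first term, \eqref{dil} to the second and
\eqref{bias} to the third. Gronwall's inequality then gives, path by path,
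\begin{equation}\label{three}
\sup_{t\le T}|X^\ve(t)-\bX(t)|\lesssim I_1+I_2+I_3,
\end{equation}
where
\begin{gather*}
I_1=\sup_{t\le T}\Bigl|\int_0^tU_{-s}J\{b(\bX(s),\widehat Y(s))-b^\ve(s)\}\dd s\Bigr|,\\
I_2=\int_0^T\e^{-\kappa\gamma t/\ve}(1+|y|+|\bX(t)|)\dd t,\qquad
I_3=\int_0^T|R(t)|\dd t .
\end{gather*}

The process $\bX$ is a function of $L$, so it is independent of $Z$. Condition
on $L$ and apply Lemma~\ref{fluct} with $N=\lceil T/\ve\rceil$, taking
$z(s)=\bX(\ve s)$ and $V(s)=U_{-\ve s}J$ for $s\le T/\ve$, and $V(s)=0$
afterwards. This gives $\|I_1\|_p\lesssim\ve s_N\lesssim\varphi(\ve)$.

Next, note that $\int_0^{h\wedge T}|\bX|\dd t\le\Theta(h)$. By Fubini's theorem,
\eqref{R} and $\kappa\gamma\le\mu_1$,
\[
I_2+I_3\lesssim\ve(1+|y|)+\int_0^\infty\e^{-\kappa\gamma\tau}\Theta(\ve\tau)\dd\tau .
\]
Lemma~\ref{lag} and $\ve\log(1/\ve)\lesssim\varphi(\ve)$ now give \eqref{rate}.
\end{proof}

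\begin{proof}[Proof of Theorem~\ref{wiener}]
We use \eqref{three}. The bound for $I_1$ is unchanged, and Minkowski's
inequality gives $\|I_2\|_2\lesssim\ve(1+|x|+|y|)$. Write $R=R'+R''$, where
$R''(t)$ is the part of the integral \eqref{R} on which
$t-\ve\tau<\sqrt{\ve\tau}$. For fixed $\tau$, this restricts $t$ to an interval
of length $\sqrt{\ve\tau}$. Hence
\[
\int_0^T\|R''(t)\|_2\dd t\lesssim(1+|x|)\int_0^\infty\e^{-\mu_1\tau}\sqrt{\ve\tau}\dd\tau
\lesssim(1+|x|)\sqrt\ve .
\]
For $R'$, condition on $Z$ and apply Lemma~\ref{gauss} to the Lipschitz function
$\langle G_u(\cdot),e_k\rangle$, with $u=t-\ve\tau$ and $h=\ve\tau$. We get
\[
\|\langle R'(t),e_k\rangle\|_2\lesssim(1+|x|)\int_0^\infty\e^{-\mu_k\tau}\sqrt{\ve\tau}\dd\tau
\lesssim(1+|x|)\sqrt\ve\,\mu_k^{-3/2}.
\]
Squaring and summing over $k$ gives $\|R'(t)\|_2\lesssim(1+|x|)\sqrt\ve$. Thus
$\|I_3\|_2\lesssim(1+|x|)\varphi(\ve)$.
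\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
(i) Here $\gamma$ has its original value, which may be $0$. Let
$g(v)=\operatorname{sgn}(v)\min\{|v|,|v|^\gamma\}$ and $b(x,y)=g(y_1)e_1$. The
function $g$ is odd and nondecreasing, and it is concave on $[0,\infty)$. So
(B2) holds with $K_1=2$, and $\bar b=0$ by symmetry. With $N=T/\ve$, the error
at time $T$ is $\ve Se_1$, where
\[
S=\int_0^Nw(s)g(O_1(s))\dd s,\qquad
w(s)=\e^{-\lambda_1(T-\ve s)}\in[\e^{-\lambda_1T},1].
\]
Fix $1<p_1<p_2<\eta\wedge2$. Since $\E g(O_1(s))=0$, Lemma~\ref{fluct} gives
$\|S\|_{p_2}\lesssim s_N$. By the Paley--Zygmund inequality, it suffices to show
that $\|S\|_{p_1}\gtrsim s_N$. By H\"older's inequality, this follows once we
find a random variable $\chi$ with
\begin{equation}\label{dual}
\E(S\chi)\gtrsim s_N^2,\qquad\|\chi\|_m\lesssim s_N\quad\text{for each }m<\infty.
\end{equation}

If $\beta=2$, take $\chi=\ve^{-1/2}Z_1(T)$. Gaussian integration by parts gives
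$\E(g(O_1(s))\chi)=\operatorname{Cov}(O_1(s),\chi)\,\E g'(O_1(s))$. This is
nonnegative, and it is at least $c$ for $1\le s\le N$. Hence \eqref{dual} holds.

Let $\beta<2$. Choose $C\ge1$ with $\PP(|O_1(s)|\le C)\ge1/2$ for all $s$, and
put $z_0=2C\e^{\mu_1}$. Let $\chi$ be the sum of $g(z)$ over the jumps $z$ of
$\langle\widetilde Z,e_1\rangle$ in $[0,N]$ with $z_0\le|z|\le N^{1/\beta}$. This
is a symmetric compound Poisson variable. For large $N$,
\[
\operatorname{Var}\chi\asymp N\int_{z_0}^{N^{1/\beta}}z^{2\gamma-1-\beta}\dd z\asymp s_N^2,
\]
and its summands are bounded by $N^{\gamma/\beta}\lesssim s_N$. Its cumulant of
order $m$ is therefore $O(s_N^m)$, which gives the second part of \eqref{dual}.
Adding a jump $z$ at time $u$ changes $S$ by
\[
\nabla_{u,z}S=\int_u^Nw(s)\{g(O_1(s)+z\e^{-\mu_1(s-u)})-g(O_1(s))\}\dd s,
\]
and $g(z)\nabla_{u,z}S\ge0$. Since $\E S=0$, Mecke's formula
\cite[Theorem 4.1]{LP} reads
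\[
\E(S\chi)=c_\beta q_1^\beta\int_0^N\int_{z_0\le|z|\le N^{1/\beta}}
g(z)\,\E\nabla_{u,z}S\,\frac{\mathrm dz}{|z|^{1+\beta}}\dd u .
\]
Let $z\ge z_0$ and $u\le s\le u+1\le N$. With probability at least $1/4$ we have
$-C\le O_1(s)\le0$, and then the expression in braces is at least
$g(z\e^{-\mu_1}/2)\gtrsim g(z)$. The case $z\le-z_0$ is symmetric. Thus
$\E(S\chi)\gtrsim\operatorname{Var}\chi$, and \eqref{dual} follows.

\smallskip
(ii) Condition (A3) holds, and the size of $\omega$ is found by splitting its
series at $k=\ve^{-1/2}$. For $j\ge1$, let $\Pi_j$ be the projection onto the
span of the $e_k$ with $k$ even and $2^j\le k<2^{j+1}$. Put
$\sigma_j=4^{-j\theta}$ and $\delta_j=\sigma_j/j^2$. There are $2^{j-1}$ such
modes, and each has $a_k^\alpha/\lambda_k\asymp2^{-j}\sigma_j^\alpha$. By
\eqref{PZ}, there is $C_0$ such that
\begin{equation}\label{C0}
\PP\Bigl(\Bigl|\Pi_j\int_s^t\e^{(t-u)A}\dd L(u)\Bigr|\le C_0\sigma_j\Bigr)\ge\frac12,
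\qquad j\ge1,\quad0\le s\le t.
\end{equation}
Take a smooth $\vartheta:\R\to[0,1]$ that equals $0$ on $(-\infty,2C_0]$ and $1$
on $[3C_0,\infty)$. Put $F_j(x)=\vartheta(|\Pi_jx|/\sigma_j)$, $q_j=\e^{-j^2}$
and
\[
f(x,y)=\sum_j\sigma_jF_j(x)e_j,\qquad
b(x,y)=\sum_j\bigl(|y_j-\delta_jF_j(x)|\wedge\delta_j\bigr)e_{2j-1}.
\]
We have $\sigma_j|F_j(x)-F_j(x')|\lesssim|\Pi_j(x-x')|$, and the $\Pi_j$ are
mutually orthogonal. So $b$ and $f$ are bounded and Lipschitz, with $K_3=0$. By
dominated convergence, $f$ is G\^ateaux differentiable.

Since $b$ acts only on odd modes, $\Pi_jX^\ve=\Pi_jL_A$. Writing
$F_j(t)=F_j(L_A(t))$, we have
\[
Y_j^\ve(t)=\delta_j\overline F_j(t)+O_j(t/\ve),\qquad
\overline F_j(t)=\frac{j^2}\ve\int_0^t\e^{-j^2(t-u)/\ve}F_j(u)\dd u\in[0,1].
\]
The variable $O_j(s)$ is symmetric $\beta$-stable with scale at most $cq_j$. The
same holds for $y_j-\delta_jF_j(z)$ under $\pi^z$. Hence, uniformly in $s$ and
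$z$,
\begin{equation}\label{small}
\E(|O_j(s)|\wedge1)+|\langle\bar b(z),e_{2j-1}\rangle|\lesssim q_j^{\beta/2}=o(\delta_j)
\qquad(j\to\infty).
\end{equation}

We show that $\overline F_j$ cannot follow $F_j$. Let $h=4^{-j}$ and $t\ge h$.
Write $\Pi_jL_A(t)=\e^{hA}\Pi_jL_A(t-h)+\zeta$, where $\zeta$ is independent of
the past at time $t-h$. By \eqref{C0}, the event $|\Pi_jL_A(t-h)|\le C_0\sigma_j$
has probability at least $1/2$. On this event, $F_j(t)=0$ if
$|\zeta|\le C_0\sigma_j$, and $F_j(t)=1$ if $|\zeta|\ge4C_0\sigma_j$. The first
case has probability at least $1/2$. The second has probability at least $c$,
uniformly in $j$. Indeed, $\zeta$ has $2^{j-1}$ independent stable coordinates
of scale $\asymp2^{-j/\alpha}\sigma_j$, and since $\alpha<2$, each exceeds
$4C_0\sigma_j$ with probability $\gtrsim2^{-j}$. As $\overline F_j(t-h)$ depends
only on the past, there is $c_1>0$, independent of $j$, $t$ and $\ve$, such that
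\[
\E|F_j(t)-\overline F_j(t-h)|\ge2c_1 .
\]
The function $\overline F_j$ is Lipschitz with constant $j^2/\ve$. Let $j$ be
the smallest positive integer with $j^24^{-j}\le c_1\ve$. Then, for small $\ve$,
\[
j\asymp\log(1/\ve),\qquad4^{-j}\gtrsim\ve/j^2,\qquad
\E|F_j(t)-\overline F_j(t)|\ge c_1\quad(t\ge h).
\]
Moreover,
\[
\delta_j|F_j(t)-\overline F_j(t)|-\bigl(|O_j(t/\ve)|\wedge1\bigr)
\le\langle b(X^\ve(t),Y^\ve(t)),e_{2j-1}\rangle\le\delta_j .
\]
Put $S=\langle X^\ve(T)-\bX(T),e_{2j-1}\rangle$ and $\lambda=(2j-1)^2$.
Integrate the last display against $\e^{-\lambda(T-t)}\dd t$, and use
\eqref{small} and $\langle\bar b,e_{2j-1}\rangle\ge0$. This gives
$S\le\delta_j/\lambda$ and, for small $\ve$, $\E S\gtrsim\delta_j/\lambda$.
Hence $\PP(S\ge c\delta_j/\lambda)\ge c$. Finally,
$\delta_j/\lambda\gtrsim4^{-j\theta}j^{-4}\gtrsim\ve^\theta j^{-5}$.
\end{proof}

\begin{rem}
For $\alpha,\beta>1$, the system in Theorem~\ref{lower}(ii) satisfies the
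hypotheses of \cite[Theorem 3.1]{BYY}, with \eqref{theta} valid for every index
below $\theta$. Together with part (i) for $\gamma=0$, this shows that for
$1<\alpha<2$ the order $\min\{1/2,\theta\}$ cannot be improved under those
hypotheses. In the same way, $\min\{1-1/\beta,\theta\}$ is optimal among all
Lipschitz drifts.
\end{rem}

\begin{rem}
Let $A=B$ be the Dirichlet Laplacian on $(0,\pi)$, let $a_k\equiv1$, and let $b$
be bounded. For $1<\alpha<2$, Theorems~\ref{main} and \ref{lower}(ii) give the
optimal order $1/(2\alpha)$, which tends to $1/4$ as $\alpha\uparrow2$. For
$\alpha=2$, Theorem~\ref{wiener} gives the order $1/2$. If also $\beta=2$, the
order is $1/2$ for every Lipschitz $b$, and both equations may be driven by
space-time white noise.
\end{rem}

\begin{rem}
If $\sum_ka_k^\alpha<\infty$, in particular in finite dimensions, then
$\omega(\ve)\lesssim\ve^{1/2}$. The exact rate over the class (B1)--(B4) is then
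$\varphi(\ve)$, for all $\alpha,\beta\in(0,2]$. For rougher noise, we have shown
that the term $\omega(\ve)$ is necessary only for $1\le\alpha<2$, for power-law
amplitudes, and up to logarithmic factors. We do not claim that it is optimal
for $\alpha<1$.
\end{rem}

\begin{thebibliography}{99}\small
\bibitem{BYY} Bao, J., Yin, G. and Yuan, C. (2017). Two-time-scale stochastic
partial differential equations driven by $\alpha$-stable noises: Averaging
principles. \emph{Bernoulli} \textbf{23} 645--669.
\bibitem{B20} Br\'ehier, C.-E. Orders of convergence in the averaging principle
for SPDEs: The case of a stochastically forced slow component. arXiv:1810.06448.
\bibitem{C09} Cerrai, S. (2009). A Khasminskii type averaging principle for
stochastic reaction--diffusion equations. \emph{Ann. Appl. Probab.} \textbf{19}
899--948.
\bibitem{CF} Cerrai, S. and Freidlin, M. (2009). Averaging principle for a class
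of stochastic reaction--diffusion equations. \emph{Probab. Theory Related
Fields} \textbf{144} 137--177.
\bibitem{CHZ} Cheng, M., Hao, Z. and Zhang, X. Averaging principle for SDEs with
singular drifts driven by $\alpha$-stable processes. arXiv:2409.12706.
\bibitem{DRW} Dahlhaus, R., Richter, S. and Wu, W.B. (2019). Towards a general
theory for nonlinear locally stationary processes. \emph{Bernoulli} \textbf{25}
1013--1044.
\bibitem{HL} Hairer, M. and Li, X.-M. (2020). Averaging dynamics driven by
fractional Brownian motion. \emph{Ann. Probab.} \textbf{48} 1826--1860.
\bibitem{HS} Hausenblas, E. and Seidler, J. (2001). A note on maximal inequality
for stochastic convolutions. \emph{Czechoslovak Math. J.} \textbf{51} 785--790.
\bibitem{K68} Khasminskii, R.Z. (1968). On the principle of averaging the
It\^o's stochastic differential equations. \emph{Kybernetika} \textbf{4}
260--279.
\bibitem{LP} Last, G. and Penrose, M. (2017). \emph{Lectures on the Poisson
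Process}. Cambridge Univ. Press.
\bibitem{LT} Ledoux, M. and Talagrand, M. (1991). \emph{Probability in Banach
Spaces}. Springer.
\bibitem{LSWX} Li, Y., Sun, X., Wang, Z. and Xie, Y. Strong averaging principle
for nonautonomous slow-fast SPDEs driven by $\alpha$-stable processes.
arXiv:2507.07538.
\bibitem{PZ} Priola, E. and Zabczyk, J. (2011). Structural properties of
semilinear SPDEs driven by cylindrical stable processes. \emph{Probab. Theory
Related Fields} \textbf{149} 97--137.
\bibitem{RXY} R\"ockner, M., Xie, L. and Yang, L. Asymptotic behavior of
multiscale stochastic partial differential equations. arXiv:2010.14897.
\bibitem{SW} Su, X. and Wang, T. Strong convergence rate for non-autonomous
slow-fast SDEs driven by Brownian motions and $\alpha$-stable processes.
arXiv:2611.32058.
\bibitem{SXX} Sun, X., Xie, L. and Xie, Y. (2022). Strong and weak convergence
rates for slow--fast stochastic differential equations driven by $\alpha$-stable
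process. \emph{Bernoulli} \textbf{28} 343--369.
\bibitem{SX} Sun, X. and Xie, Y. Orders of strong and weak averaging principle
for multiscale SPDEs driven by $\alpha$-stable process. arXiv:2106.02854.
\bibitem{SX2} Sun, X. and Xie, Y. Poisson equation and application to
multi-scale SDEs with state-dependent switching. arXiv:2304.04969.
\bibitem{Wu} Wu, W.B. (2005). Nonlinear system theory: Another look at
dependence. \emph{Proc. Natl. Acad. Sci. USA} \textbf{102} 14150--14154.
\bibitem{YY} Yang, Q.-C. and Yin, K. Strong and weak convergence rates for
slow-fast system driven by multiplicative L\'evy noises. arXiv:2603.03974.
\bibitem{YZ} Yin, G. and Zhang, Q. (2013). \emph{Continuous-Time Markov Chains
and Applications: A Two-Time-Scale Approach}, 2nd ed. Springer.
\bibitem{ZLW} Zhao, Q., Liu, X. and Wang, W. Stable and Gaussian fluctuation
limit of a L\'evy-driven slow-fast system. arXiv:2609.09906.
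\end{thebibliography}

\end{document}
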